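# Crosscap numbers of Dehn surgeries on alternating knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adams and Kindred showed that the state surfaces of an alternating diagram determine the simplest spanning surfaces of the knot. We prove that they also determine the simplest closed 1-sided surfaces in every Dehn surgery on the knot. This gives an exact formula for the $\mathbb Z/2$-Thurston norm of all surgeries on all nontrivial alternating knots. The main step is a sharp, slope-dependent bound on the Euler characteristic of essential surfaces with any number of sheets.

## 1 Introduction

Let $K\subset S^3$ be a nontrivial knot with exterior $E$. Let $K(r)$ be the result of Dehn surgery along the slope $r=p/q$, written in lowest terms with $q>0$. Call $r$ *even* if $p$ is even. Only for even $r$ does $K(r)$ contain a closed 1-sided surface, and then $H_2(K(r);\mathbb Z/2)=\mathbb Z/2$. Define
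$$g_K(r)=\min\{2-\chi(\Sigma)\},$$
where $\Sigma\subset K(r)$ ranges over closed connected surfaces that are nonzero in this group. For $r\ne0$ these are exactly the 1-sided surfaces, so $g_K(r)$ is the least number of crosscaps of a closed nonorientable surface in $K(r)$. The $\mathbb Z/2$-Thurston norm, which bounds triangulation complexity from below [JRT], is $\max\{0,g_K(r)-2\}$.

Bredon–Wood solved the corresponding problem for lens spaces [BW], Du for orientable Seifert manifolds with orientable base [Du], and Du–Wang for Sol manifolds [DW]. Bartolini treated surgeries on the figure-eight knot [Ba], and Ni–Wu gave a lower bound from correction terms [NW]. For alternating knots, the known exact results concern spanning surfaces. Adams–Kindred reduced these to state surfaces [AK], which led to the computations of crosscap numbers by Kindred [Ki], Ito–Takimura [IT] and Bahena–Kindred–Parsley [BKP].

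Join two even slopes by an edge if their intersection number is $2$, and let $\operatorname{dist}$ denote distance in the resulting graph. A state surface $F_x$ of slope $s_x$ extends to a closed surface in $K(r)$ by adding $\operatorname{dist}(s_x,r)$ saddles and a disk. Our main theorem says that no surface does better.

**Theorem 1.1.** *If $D$ is an alternating diagram of a nontrivial knot $K$, and $r$ is an even slope, then*
$$g_K(r)=\min_{\text{states }x\text{ of }D}\big(\beta_1(F_x)+\operatorname{dist}(s_x,r)\big).$$

**Corollary 1.2.** *Let $K$ and $r$ be as above.*

1. *For $r\ne0$, the closed surface with $g$ crosscaps embeds in $K(r)$ if and only if $g\ge g_K(r)$ and $g\equiv g_K(r) \pmod 2$.*
2. *The slope norm of $r$ in the sense of [JRST], which is the least $-\chi$ of a connected surface in $E$ bounded by one curve of slope $r$, equals $g_K(r)-1$.*
3. *The minimum of $g_K(r)$ over all even $r$ is the least $\beta_1$ of a spanning surface for $K$.*

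The difficulty is that a minimal surface in $K(r)$ might meet $E$ in an essential surface with several boundary curves, or with non-integral slope. The theorem of [AK] does not apply to such surfaces. Alternating knots can have non-integral boundary slopes [DG], and no classification like that of Hatcher–Thurston [HT] is available. Parity does force these surfaces to have at least three sheets. We show that three sheets are always too many.

**Theorem 1.3.** *Let $D$ be a prime, twist-reduced alternating diagram of a non-torus knot. Let $F\subset E$ be an essential surface with $d\geq 1$ boundary curves of slope $r=p/q$. Then*
$$-\chi(F)\ \ge\ \frac{dq}{3}\,\lambda(r).$$

Here $\lambda$ is an explicit piecewise linear function, defined in §2.3, whose minimum is the twist number $t$ of $D$. Bounds proportional to $dqt$ go back to Menasco–Thistlethwaite [MT] and to Lackenby [La], whose constant is $1/8$. For spanning surfaces, Kalfagianni–Lee obtained the constant $1/3$ [KL], using [AK] and estimates of Futer–Purcell [FP]. Theorem 1.1 needs both the constant $1/3$ and the growth of $\lambda$ with the slope.

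We use the combinatorial area of Casson and Lackenby, and, as in [La], we compensate for disks of zero area using their neighbors. Section 2 gives background. Section 3 measures $\partial F$ with three cocycles, and §4 shows that the area of $F$ covers each measurement. The main theorem follows in §5, and §6 gives examples.

## 2 Background

A surface in $E$ is *essential* if it is connected, properly embedded, and geometrically incompressible and $\partial$-incompressible. It may be 1-sided.

### 2.1 Slopes and saddles

For an even slope $r$, let $\bar r$ be the even integer with $|r-\bar r|<1$.

**Observation 2.1.** *If an odd integer separates two adjacent even slopes, then they are consecutive even integers. Hence, for every even integer $s$,*
$$\operatorname{dist}(s,r)=\tfrac12|s-\bar r|+\operatorname{dist}(\bar r,r).$$
*Also, $\operatorname{dist}(\bar r,r)\le(q-1)/2$.*

*Proof.* Adjacent slopes with denominators $q,q'$ differ by $2/qq'$. If an integer lies strictly between them, this is at least $1/q+1/q'$, so $q=q'=1$. If $q\ge3$ and $r$ has Farey parents $a/b$ and $a'/b'$, then $(a-a')/(b-b')$ is an even slope adjacent to $r$ whose denominator is at most $q-2$ in absolute value. ∎

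Adjacent slopes cobound a twice-punctured projective plane in $T^2\times I$ [BW]. Attaching it to a surface is called *adding a saddle*, and it increases $\beta_1$ by $1$. Between integer slopes, this is the usual addition of a crosscap.

For an even integer $s$, let $\beta_K(s)$ be the least $\beta_1$ of a spanning surface of slope $s$. Set
$$h_K(r)=\beta_K(\bar r)+\operatorname{dist}(\bar r,r).$$
Then $h_K$ changes by at most $1$ along each edge of the graph. Adding saddles and capping off shows that $g_K\le h_K$.

### 2.2 State surfaces

Let $D$ be an alternating diagram of $K$ with $n$ crossings and checkerboard surfaces $B,W$. Each crossing has a *black* smoothing, used by $B$, and a *white* one, used by $W$. Name the colors so that the slopes satisfy $s_W=s_B+2n$. A state $x$ with $j$ white smoothings and $|x|$ circles has
$$s_x=s_B+2j,\qquad \beta_1(F_x)=n+1-|x|.$$

**Theorem 2.2** (Adams–Kindred [AK]). *Every spanning surface for $K$ has the same slope and the same $\beta_1$ as some state surface of $D$ with crosscaps and handles added.*

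By Theorem 2.2 and Observation 2.1, the right side of Theorem 1.1 equals $h_K(r)$. So we must prove $g_K\ge h_K$.

A closed surface $\Sigma\subset K(r)$ can be isotoped to meet the surgery torus in $d$ meridian disks. The core of this torus generates $H_1(K(r);\mathbb Z/2)$, so $\Sigma$ is nonzero mod 2 exactly when $d$ is odd.

**Lemma 2.3.** *If $K$ is alternating and a connected surface $\Sigma\subset K(r)$ is nonzero mod 2, then $\chi(\Sigma)\equiv h_K(r)\pmod 2$.*

*Proof.* The parity of $\beta_1+\frac12(\text{slope})$ is unchanged by switching a smoothing or by adding a crosscap or handle. By Theorem 2.2, it is the same for all spanning surfaces. Join $d-1$ boundary curves of $\Sigma\cap E$ in pairs by annuli, and add $\operatorname{dist}(\bar r,r)$ saddles. The result is a spanning surface of slope $\bar r$ with $\beta_1\equiv\chi(\Sigma)+\operatorname{dist}(\bar r,r)$. ∎

### 2.3 Twist regions

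From here through §4, $D$ is a prime, twist-reduced alternating diagram of a non-torus knot. Every prime non-torus alternating knot has such a diagram [Me, La2]. We use the hypotheses in the following form.

**(P)** The four faces at a crossing are distinct, and two faces share at most one edge.

**(T)** If two faces are opposite at two different crossings, then these crossings lie in one twist region, and the faces are its side faces.

A twist region is either an *isolated* crossing or a maximal chain of bigons with crossings $c_1,\dots,c_k$, $k\ge2$. In the second case, we call the region *black* or *white* according to the color of its bigons. Its *end crossings* are $c_1,c_k$, and the others are *middle crossings*. It has two *side faces*, and two *end faces* of the same color as its bigons. These four faces are distinct and are not bigons.

An edge is *outer* if it lies on no bigon. There are $t\ge2$ twist regions, $n-t$ bigons and $2t$ outer edges. Each outer edge joins two different twist regions.

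Call a twist region *free* if it has exactly two crossings and its end faces are opposite at some crossing. Let $b$ and $w$ count the free black and free white regions.

A *twist state* smooths black regions black and white regions white. Let $x_0$ and $x_1$ be the twist states that smooth all isolated crossings black and white, respectively, and let $s_0\le s_1$ be their slopes. Define
$$\lambda(r)=t+\max\Big\{0,\ \frac{r-s_1}4,\ \frac{r-s_1}2-b,\ \frac{s_0-r}4,\ \frac{s_0-r}2-w\Big\}.$$
Note that $\lambda\ge2$ and $|\lambda(r)-\lambda(r')|\le\frac12|r-r'|$.

**Lemma 2.4.** *Every even integer $s$ satisfies $\beta_K(s)<\lambda(s)+1$.*

*Proof.* A twist state has a circle for each bigon and at least one more, so its surface has $\beta_1\le t$. This settles the case $s_0\le s\le s_1$. By symmetry, assume $s>s_1$.

Regard the white-smoothed crossings as a spanning subgraph of the black Tait graph. The number of state circles is the number of components of this subgraph plus its cycle rank. The end faces of a free black region are opposite at some crossing $y$. They are not bigons, so $y$ lies in no black region and is smoothed white in $x_1$. Switching both crossings of the free region therefore adds to the subgraph a path of length two parallel to $y$. This preserves the number of circles and raises the slope by $4$.

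Thus $\beta_K(s_1+4j)\le t$ for $0\le j\le b$. Now add crosscaps. If $s\le s_1+4b$, then $\beta_K(s)\le t+1$, while $\lambda(s)>t$. Otherwise $\beta_K(s)\le t+(s-s_1-4b)/2\le\lambda(s)$. ∎

### 2.4 Normal surfaces

Direct each edge of $D$ from its undercrossing end to its overcrossing end. Each face is then bounded by a directed cycle.

Cutting $E$ along $B\cup W$ gives two truncated polyhedra $P^\pm$; see [La, §5]. Each face $X$ of $D$ gives a polygon. Its sides alternate between the vertical arcs at the crossings of $X$ and *boundary edges* $(e,X)\subset\partial E$, one for each edge $e$ of $X$. The sphere $\partial P^+$ looks like $D$, with each crossing replaced by a square in $\partial E$. In this picture:

- the boundary edge $(e,X)$ is a side of the square at the head of $e$;
- the vertical arc at a crossing $c$ appears in $X$ as the edge of $X$ that leaves $c$.

The same description holds for $P^-$ with all directions reversed. By this symmetry, we may always assume that the disk under discussion lies in $P^+$.

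Let $F$ be an essential surface whose boundary curves have slope $r$. By the standard normalization procedure (see [FG, §2]), we may isotope $F$ to meet each polyhedron in *normal disks*. Drawn on $D$, the boundary of a normal disk is a cyclic sequence of *arcs* in faces. Consecutive arcs are joined either across an edge or by a *passage* through the square at a crossing. Normality means:

**(N)** Each passage joins two different faces. No arc joins an edge or a crossing to itself, and no arc joins a crossing to an edge incident to it.

A passage is *straight* if it joins opposite faces, and *turning* otherwise. A disk that crosses $i$ edges and has $j$ passages has *size* $i+j$ and *area* $3i+6j-12$. Giving every corner a right angle, Gauss–Bonnet yields
$$\sum_\Delta\operatorname{area}(\Delta)=-12\chi(F).\tag{1}$$

Each arc lies on one disk in $P^+$ and one in $P^-$. An arc with an endpoint on $\partial F$ has one of three types, and its type is the same in both polyhedra.

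- A *mixed arc* joins a crossing to an edge.
- A *band* joins consecutive crossings of its face. It is parallel to a vertical arc, so in each polyhedron it *runs along* an edge of $D$.
- A *chord* joins nonconsecutive crossings of its face.

Only bands can occur among these in a bigon. For each such band, fix one of the two vertical arcs as the one parallel to it. An arc with an endpoint on $(e,X)$ is said to *end over* $e$. In $P^+$, this $e$ is the edge of $X$ entering the relevant crossing.

**Observation 2.5.** *Every normal disk has size at least two. A disk of size two has two passages. Either both its arcs are bands, or both are chords in the side faces of one twist region, joining two crossings of that region.*

*Proof.* Consecutive faces are distinct, so the size is at least two. If the two faces of a disk of size two have different colors, then (P) and (N) force it to pass through both ends of their common edge. If they have the same color, apply (T). ∎

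## 3 Measuring the boundary

Assume throughout §§3–4 that $F$ is normal, with $d$ boundary curves of slope $r=p/q$.

### 3.1 Three cocycles

Orient the boundary edges in the direction of $K$, and subdivide each at its midpoint. Choose a number $\delta$, and a weight $\theta(e,v)$ for each edge $e$ of $D$ and each endpoint $v$ of $e$. To the half of $(e,X)$ at $v$, assign
$$\theta(e,v)\ \text{ if $X$ is black},\qquad \theta(e,v)+\delta/2\ \text{ if $X$ is white}.$$
This defines a cocycle on $\partial E$. Indeed, in a square of $P^+$, each of the two routes between the corners on the incoming edges uses one black side and one white side, one over each of those edges.

We make two choices.

- For $\phi_0$, take $\delta=0$, with weight $1$ on outer edges and $0$ on bigon edges.
- Given a set $\mathcal E$ of black twist regions, define $\phi_{\mathcal E}$ as follows. Take $\delta=2$. Let $\theta(e,v)=1$ if $e$ is outer and $v$ lies in a region of $\mathcal E$. Let $\theta(e,v)=-1$ if $e$ lies on a white bigon. Let all other weights be $0$.

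Both cocycles vanish on $(e,X)$ whenever $X$ is a bigon. Now put
$$\phi_1=\phi_{\mathcal E}\ \text{ for }\mathcal E=\{\text{non-free black regions}\},\qquad \phi_2=\tfrac12(\phi_0+\phi_{\mathcal E})\ \text{ for }\mathcal E=\{\text{all black regions}\}.$$

**Lemma 3.1.** *On a curve of slope $r=p/q$ directed along $K$,*
$$\phi_0=4qt,\qquad \phi_1=4q\Big(t+\frac{r-s_1}{2}-b\Big),\qquad \phi_2=4q\Big(t+\frac{r-s_1}{4}\Big).$$

*Proof.* The black boundary edges form $\partial B$ and the white ones form $\partial W$. If $\Theta$ is the sum of all weights, the cocycle takes the values $\Theta$ and $\Theta+2n\delta$ on these curves. Its value on slope $r$ is therefore $q(\Theta+\delta(r-s_B))$.

For $\phi_0$ we have $\Theta=4t$. Let $\omega$ count the white bigons and $t_b$ the black regions. For $\phi_{\mathcal E}$ we have $\Theta=4|\mathcal E|-4\omega$, and $s_1=s_B+2(\omega+t-t_b)$. The value of $\phi_{\mathcal E}$ is thus $q\big(4(t-t_b+|\mathcal E|)+2(r-s_1)\big)$. ∎

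### 3.2 The cost of a passage

Give each endpoint of an arc on $\partial F$ an *anchor* on its boundary edge. For a mixed arc or a chord, the anchor is the midpoint. For a band, it is the endpoint of the vertical arc parallel to the band.

On each square, a cocycle $\phi$ has a potential function. The *variation* of a passage is the absolute difference of the potential at its two anchors. The two passages at any endpoint use the same anchor, so $|\phi(\partial F)|$ is at most the sum of all variations.

Consider the square of $P^+$ at a crossing with incoming edges $e_1,e_2$. If only one of them is outer, let it be $e_1$. Number the possible anchors cyclically:

1. the corner on $e_1$;
2. the midpoint of the black side over $e_1$;
3. a corner on an outgoing edge;
4. the midpoint of the white side over $e_2$;
5. the corner on $e_2$;
6. the midpoint of the black side over $e_2$;
7. the corner on the other outgoing edge;
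8. the midpoint of the white side over $e_1$.

Up to sign and an additive constant, and with one modification explained next, the potentials are as follows.

| cocycle | crossing | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|---|
| $\phi_0$ | isolated | 0 | 0 | 1\* | 2 | 2 | 2 | 1\* | 0 |
| $\phi_0$ | end of a black region | 0 | 0 | 1\* | 1 | 1 | 1 | 1 | 0 |
| $\phi_0$ | end of a white region | 0 | 0 | 1 | 1 | 1 | 1 | 1\* | 0 |
| $\phi_0$ | middle | 0 | 0 | 0 | 0 | 0 | 0 | 0 | 0 |
| $\phi_{\mathcal E}$ | end of a region in $\mathcal E$ | 0 | 0 | 1\* | 2 | 3 | 3 | 3 | 1 |
| $\phi_{\mathcal E}$ | end of a white region | 0 | 0 | 0 | 0 | 0 | 1 | 2 | 1 |
| $\phi_{\mathcal E}$ | middle of a white region | 1 | 0 | −1 | −1 | −1 | 0 | 1 | 1 |
| $\phi_{\mathcal E}$ | any other | 0 | 0 | 0 | 1 | 2 | 2 | 2 | 1 |

The modification concerns the corner on an incoming *outer* edge $e$. There we have omitted the weight of $e$ at its tail, which is $0$ or $1$. This corner is an anchor only for a band along $e$, whose other anchor is the corner on $e$ in the square at the tail of $e$. The table stars that other corner when the omitted weight is $1$.

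Define the *cost* of a passage to be the absolute difference of its two table entries, plus $1$ for each starred anchor. For $\phi_2$, average the two costs. On each disk, the total variation is then at most the total cost.

We make one exception. If a disk has size two and its arcs are bands, give its passages cost $0$. This is legitimate, since the two anchors of such a passage coincide or are joined by a boundary edge of a bigon. In all cases,
$$|\phi(\partial F)|\le\text{total cost}.\tag{2}$$

When $\phi=\phi_1$, call a passage *heavy* if it lies at an end crossing of a non-free black region, one of its arcs runs along a bigon edge, and the other lies in the end face or runs along an edge of the end face. For $\phi_0$ and $\phi_2$, no passage is called heavy.

**Lemma 3.2.** *The following hold for each of $\phi_0,\phi_1,\phi_2$.*

- **(C1)** *A heavy passage costs at most $3$. Every other passage costs at most $2$.*
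- **(C2)** *A straight passage neither of whose arcs is a band costs at most the number of its arcs that end there over outer edges.*
- **(C3)** *If a chord or mixed arc ends over a bigon edge, the passage there costs at most $1$, except possibly at an end crossing of a black region.*

*Proof.* Read these from the table. Anchors 2, 4, 6, 8 occur only in faces that are not bigons. In particular, the passage in (C2) is at an isolated crossing or joins two side faces.

A cost of $3$ occurs only in the fifth row, between anchor 5 or 7 and anchor 1, 2 or 3. These pairs cost $1$ in the second row, so they cost $2$ for $\phi_2$. ∎

## 4 Technical lemmas

Throughout §4, fix $\phi\in\{\phi_0,\phi_1,\phi_2\}$. We will show that the total cost is at most the total area.

### 4.1 Overview of cases

Some disks of size two or three cost more than their area, so we first move some cost between neighboring disks. Consider a mixed arc of a disk $\Delta$ that lies in a face $N$ and joins a crossing $c$ to an edge $e$. Call it a *flype arc* of $\Delta$ if the face across $e$ shares an edge with the face opposite $N$ at $c$. There are two rules.

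**(R1)** If a flype arc of $\Delta$ ends over an outer edge, the passage of $\Delta$ there sends $1$ to the other passage at the same endpoint.

**(R2)** If a chord $\alpha$ of a disk of size two ends over an outer edge, the passage there sends $1$ to the disk on the other side of $\alpha$. It is received by the passage at the *other* endpoint of $\alpha$.

The *charge* of a passage is its cost, plus what it receives, minus what it sends. The total charge equals the total cost.

**Observation 4.1.** *Rule (R2) delivers only to passages at middle crossings, and (R1) never does. A passage at a middle crossing has charge at most $2$. A disk of size two has total charge at most $0$.*

*Proof.* In (R2), we may assume that the sender lies in $P^-$ and that its side face is directed from $c_1$ to $c_k$. Then $\alpha$ joins $c_i$ to $c_k$ for some $i\le k-2$. In $P^+$ it joins the middle crossing $c_{i+1}$ to a crossing of another twist region. In particular, the receiver does not have size two. Rule (R1) delivers over an outer edge, so not at a middle crossing.

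At a middle crossing, a passage with $0$, $1$ or $2$ arcs that are not bands costs at most $2$, $1$ or $0$, respectively, by Lemma 3.2. It receives at most $1$ along each such arc. The last claim follows from (C2) and (R2). ∎

It remains to treat disks of size three, of size four, and of larger size. The first two cases depend on the position of a disk that receives under (R1).

### 4.2 Disks next to a flype arc

Suppose that a disk $\Delta\subset P^+$ receives under (R1) along an arc $\alpha$ in a face $N$. In $P^-$, the arc $\alpha$ joins a crossing $c$ to an edge $e_1$. Let $S$ be the face opposite $N$ at $c$, and let $Y$ be the face across $e_1$. In $P^+$, the arc $\alpha$ joins the crossing $u$ that follows $c$ on $N$ to the edge $e$ that follows $e_1$. The edge $cu$ is outer. Let $A$ be the face across $e$.

By (P) and (N), $Y$ is not a face at $c$. Since $Y$ and $S$ share an edge, there is a simple closed curve that runs through $c,N,Y,S$ and crosses two edges. Call its side containing $u$ *near* and its other side *far*.

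Every crossing except $c$, and every face except $N,S,Y$, is near or far. A near face and a far face share no edge, and share no crossing other than $c$. The edge $e$ lies on the far side, and $A\ne Y$ by (P). So $A$ is far.

**Lemma 4.2.**

1. *The face opposite $N$ at $u$ is near. Hence each face at $u$ other than $N$ is near or equals $Y$.*
2. *If $Y$ is a face at $u$, then $u$ is the tail of $e_1$, and the crossing before $u$ on $Y$ is near.*
3. *Traverse $\partial\Delta$ from $N$ across $e$ into $A$. The next face is not near.*

*Proof.* (1) Otherwise that face is $S$. The face across $cu$ then shares an edge with $S$ at $c$ and an edge with $S$ at $u$. By (P) these edges coincide, so the face across $cu$ is a bigon. But $cu$ is outer.

(2) The faces $Y$ and $N$ share an edge at $u$, which must be $e_1$. The other edge of $Y$ at $u$ borders the face opposite $N$, which is near by (1). Its other endpoint is not $c$, so it is near.

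(3) Otherwise $\partial\Delta$ leaves $A$ by a passage at $c$. Then $e$, the common edge of $A$ and $N$, is incident to $c$. The arc in $A$ would violate (N). ∎

### 4.3 Disks of size three

**Lemma 4.3.** *A disk $\Delta$ of size three has total charge at most its area.*

*Proof.* Crossing an edge changes the color of the face, as does a turning passage. So $\Delta$ has one straight passage (area $0$), or one straight and one turning passage (area $3$), or three passages (area $6$).

*Case 1: $\Delta$ receives under (R1).* Use the notation of §4.2. By Lemma 4.2(1) and (3), the third face of $\Delta$ is $Y$. So $\Delta$ has a turning passage at $u$, a straight passage between $Y$ and $A$ at some crossing $v$, and area $3$. This description applies to every receipt under (R1), so there is only one.

By Lemma 4.2(2), $e_1$ runs from $u$ to a crossing $u'$. The faces $Y$ and $A$ are opposite at $u'$, and $v\ne u'$ by (N). By (T), $u'$ and $v$ lie in a twist region with side faces $Y,A$. The edge $e_1$ is outer, so $\partial Y$ enters this region at $u'$. Hence the edge of $Y$ entering $v$ is a bigon edge.

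The crossing $u^-$ before $u$ on $Y$ is near, so it is not on $A$ and not in this twist region. Therefore the arc of $\Delta$ in $Y$ is a chord. In $P^-$ this chord joins $u^-$ to a crossing of the twist region, so it does not lie on a disk of size two. Thus $\Delta$ receives nothing under (R2).

The passage at $u$ is not heavy, so its charge is at most $3$. The arc in $A$ is a flype arc of $\Delta$, so (C2) and (R1) give the passage at $v$ charge at most $0$.

In the remaining cases, $\Delta$ receives nothing under (R1).

*Case 2: one passage.* Both arcs at the passage are flype arcs. By (C2) and (R1), its charge is at most $0$.

*Case 3: two passages.* Say the straight passage is at $c$, between faces $N$ and $S$, and the turning passage is at $v$, between $S$ and $Y$. The common edge of $N$ and $Y$ is incident to neither $c$ nor $v$. So $Y$ is not a face at $c$, and $N$ is not a face at $v$. The arc in $N$ is a flype arc.

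Suppose first that the arc in $S$ is a chord. Neither $S$ nor $Y$ is a bigon, so $v$ is not a middle crossing. The passage there is not heavy, so its charge is at most $2$. If $c$ is a middle crossing, its passage costs $0$ and receives at most $1$. Otherwise (C2) and (R1) bound its charge by $1$.

Suppose instead that the arc in $S$ is a band along an edge $g$, and let $X$ be the face across $g$. Then $X\ne Y$, so $X$ is opposite $Y$ at $v$. Also $X$ shares an edge with $N$. Hence the arc in $Y$ is a flype arc too.

If $S$ were a bigon, $Y$ would be a face at $c$. If $X$ were a bigon, $N$ would be a face at $v$. So $g$ is outer, and neither passage is heavy. Each passage has charge at most $2$. By (R1) and (C3), its charge is at most $1$ unless its mixed arc lies in a side face of a black region, which is a white face. Only one of $N,Y$ is white, so the total is at most $3$.

*Case 4: three passages.* If none is heavy, each has charge at most $2$. So suppose that $\phi=\phi_1$ and that there is a heavy passage at the end crossing $c_1$ of a non-free black region. Let $N$ be the end face at $c_1$. The other passages are at $c_2$ and at a crossing $y$ of $N$. Let $X$ be the face containing the arc from $y$ to $c_2$.

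Suppose $X$ is black. It is not a bigon of the region, since $N$ meets the region only at $c_1$. So $c_2$ is an end crossing, and $X$ is the other end face. Then $X$ is opposite $N$ at $y$, and the region is free, a contradiction.

Thus $X$ is a side face. By (P), $y$ is the other end of the outer edge $g$ shared by $X$ and $N$, and the arc from $c_1$ to $y$ is a band along $g$. The arc from $y$ to $c_2$ is a chord. Otherwise $X$ would be a triangle, and the region would again be free. In particular, the passages at $y$ and $c_2$ are not heavy and have charge at most $2$. We show that one of them has charge at most $1$.

The passage at $y$ joins the corner on $g$ to the midpoint of a white side, and $y$ is not a middle crossing. By the table, it costs at most $1$ unless $y$ is an end crossing of a region in $\mathcal E$ and $g$ leaves $y$. In that exceptional case, $\partial X$ runs $y\to c_1\to c_2$, and the chord ends over bigon edges at both ends. So (R2) does not apply to it, and the table gives the passage at $c_2$ cost $1$.

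The total charge is at most $3+2+1=6$. ∎

### 4.4 Larger disks

By (C1) and Observation 4.1, every passage has charge at most $4$. A charge above $3$ occurs only if the passage receives twice under (R1), or is heavy and receives once.

**Lemma 4.4.** *A disk $\Delta$ of size four has total charge at most its area.*

*Proof.* The area is $3$ times the number of passages. So assume that some passage has charge above $3$. Use the notation of §4.2, with this passage at $u$. Let the faces of $\Delta$ be $N,A,M,U$ in order, so that the passage joins $U$ to $N$.

*Case 1: the passage receives twice.* Then the arc in $U$ is mixed, so $U$ and $M$ share an edge not incident to $u$. Hence $M\ne N$, by (P). If $U\ne Y$, then $U$ is near, so $M$ is not far. Also $M$ is not near, by Lemma 4.2(3). Therefore
$$U=Y\quad\text{or}\quad M\in\{S,Y\}.$$
Let $c^*,S^*,Y^*$ be the data of §4.2 for the arc in $U$. Symmetrically,
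$$N=Y^*\quad\text{or}\quad A\in\{S^*,Y^*\}.\tag{3}$$

Suppose the passage is straight. By color, (3) forces $A=Y^*$. Then the far face $A$ shares an edge with the near face $U$, which is impossible.

So the passage is turning, and (3) gives $N=Y^*$ or $A=S^*$. Suppose $A=S^*$, so that $U$ and $A$ are opposite at $c^*$. If $U=Y$, then $c^*$ is near by Lemma 4.2(2), which is impossible. So $U$ is near and $c^*=c$. The face $Y^*$ shares edges with the near face $U$ and the far face $A$, so it is $N$ or $S$. But $Y^*$ is not a face at $c^*$, a contradiction.

Hence $N=Y^*$, and by symmetry $U=Y$. By Lemma 4.2(2), $cu$ is the only edge of $N$ on the near side, and $c^*$ is near. The face $S^*$ is opposite $Y$ at $c^*$, so it is near. It shares an edge with $Y^*=N$, so it is the face across $cu$. That face is opposite $U$ at $u$. This contradicts Lemma 4.2(1) for the starred data. Case 1 cannot occur.

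*Case 2: the passage is heavy and receives once.* Then $u=c_1$ is an end crossing of a non-free black region with end face $N$. The next passage is at $c_2$, between $U$ and $M$. By Lemma 4.2(1), $c_2$ is near. We claim that this passage has charge at most $2$.

Suppose not. Then $c_2$ is an end crossing, with end face $Z\ne N$, and its passage is heavy or receives under (R1). If it is heavy, the arc in $M$ lies in $Z$ or runs along an edge of $Z$. If it receives, then $M$ shares an edge with the white face $A$ and is not a bigon, so $M=Z$. Either way $Z$ meets $A$, and since their colors differ, they share an edge. So $Z$ is not near, and hence $Z=S$. Then the region is free, a contradiction. This proves the claim.

A third passage, between $M$ and $A$, has only one mixed arc, and that arc lies in the white face $A$. So its charge is at most $3$. The charges are thus bounded by $4$, $2$ and possibly $3$, as required. ∎

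**Lemma 4.5.** *A disk of size at least five has total charge at most its area.*

*Proof.* Say the disk crosses $i$ edges and has $j$ passages. Its area is $3j+3(i+j-4)$. Each passage with charge above $3$ has a mixed arc. The number of such passages is therefore at most
$$\min\{j,2i\}\le\big\lfloor\tfrac23(i+j)\big\rfloor\le3(i+j-4).\qquad∎$$

*Proof of Theorem 1.3.* Orient all curves of $\partial F$ along $K$. Observation 4.1 and Lemmas 4.3–4.5, with (1) and (2), give
$$\phi(\partial F)\le-12\chi(F)\qquad\text{for }\phi=\phi_0,\phi_1,\phi_2.$$
By Lemma 3.1, these are the bounds given by the first three terms in the definition of $\lambda$. Exchanging the two colors gives the other two. ∎

## 5 Main theorem

We need one more observation for torus knots and composite knots.

**Observation 5.1.** *Let $F\subset E$ be essential, with boundary slope $r$. No disk has boundary consisting of an arc in $F$ and an arc spanning an annulus of $\partial E\setminus\partial F$, with interior disjoint from $F$. Consequently, if $R\subset E$ is an essential annulus of another slope, then $F$ can be isotoped so that $\partial F$ meets $\partial R$ minimally and $F\cap R$ consists of arcs spanning $R$.*

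*Proof.* The arc in $F$ would cut off a disk from $F$. Since $\partial E$ is incompressible, the spanning arc would then be homotopic in $\partial E$ into $\partial F$, which is impossible.

Now make $\partial F\cap\partial R$ minimal, and remove inessential circles of $F\cap R$. The first claim excludes inessential arcs. Essential circles cannot be disjoint from the spanning arcs. ∎

*Proof of Theorem 1.1.* We prove $g_K\ge h_K$ by induction on the number of prime summands of $K$.

Suppose that for some even $r=p/q$ there is a connected surface $\Sigma\subset K(r)$, nonzero mod 2, with $2-\chi(\Sigma)<h_K(r)$. Among all such pairs $(r,\Sigma)$, first maximize $\chi(\Sigma)$. Then minimize the number $d$ of meridian disks in which $\Sigma$ meets the surgery torus. Put $F=\Sigma\cap E$.

*The surface $F$ is essential.* Suppose we compress $F$. Some component of the resulting closed surface is nonzero mod 2. Either it has larger $\chi$ than $\Sigma$, or the other component is a sphere containing a meridian disk. Both contradict our choice, so $F$ is incompressible.

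The arc in $\partial E$ of any $\partial$-compressing disk must then span an annulus of $\partial E\setminus\partial F$. If $d\ge3$, the disk guides an isotopy of $\Sigma$ that reduces $d$. If $d=1$, the $\partial$-compression raises $\chi$ by $1$ and changes the slope to an adjacent slope $r'$. Since $h_K(r')\ge h_K(r)-1$, capping off in $K(r')$ gives a counterexample with larger $\chi$. So $F$ is essential.

The number $dq$ is odd. If $dq=1$, then $F$ spans $K$, and $2-\chi(\Sigma)=\beta_1(F)\ge h_K(r)$. So $dq\ge3$. Since $\chi(\Sigma)=\chi(F)+d$, Lemma 2.3 strengthens our assumption to
$$-\chi(F)-d+4\le h_K(r).\tag{4}$$

*Case 1: $K$ is prime and not a torus knot.* The function $h_K$ does not depend on the diagram, so take $D$ as in §2.3. Write $\lambda=\lambda(r)$. By Theorem 1.3, the left side of (4) is at least $d(q\lambda/3-1)+4$.

Suppose $q\ge3$. As $\lambda\ge2$, this quantity is at least
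$$\frac{q\lambda}{3}+3\ \ge\ \lambda+1+\frac{2q}{3}.$$
On the other hand, Observation 2.1 and Lemma 2.4 give
$$h_K(r)<\lambda(\bar r)+1+\frac{q-1}{2}\le\lambda+1+\frac q2.$$
This contradicts (4).

So $q=1$ and $d\ge3$, and Lemma 2.4 gives $h_K(r)<\lambda+1$. If $\lambda\ge3$, the left side of (4) is at least $\lambda+1$, again a contradiction. If $\lambda<3$, then $h_K(r)\le3$, and (4) makes $\Sigma$ a nonseparating sphere or a projective plane. But Delman–Roberts proved that every nontrivial surgery on a non-torus alternating knot is irreducible and has infinite fundamental group [DR]. Such a manifold contains neither surface.

*Case 2: $K$ is a torus knot.* Then $K$ is a $(2,k)$ torus knot, and its cabling annulus $R$ has the slope of a spanning Möbius band. For that slope $h_K=1$, so (4) fails. For any other slope, position $F$ as in Observation 5.1.

The annulus $R$ cuts $E$ into two solid tori. In each, $F$ is incompressible and its boundary curves are parallel and essential. If some piece were not a meridian disk, there would be a $\partial$-compression in the solid torus along an arc spanning a complementary annulus. Sliding that arc into $\partial E$ contradicts Observation 5.1.

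So all pieces are meridian disks, and $F$ is horizontal in the Seifert fibration of $E$. A connected horizontal surface is a fiber surface of $K$. This contradicts $dq\ge3$.

*Case 3: $K=K_1\#K_2$, with both summands nontrivial.* The summands are alternating [Me]. By Observation 5.1, $F$ meets the decomposing annulus in $dq$ spanning arcs. It splits into surfaces $F_i$ in the exteriors of the $K_i$, with
$$-\chi(F)=-\chi(F_1)-\chi(F_2)+dq.$$
The curves of $\partial F_i$ are parallel, of some slope $r_i$, and together they meet the meridian $dq$ times. Comparing classes in $H_1(E)$ gives $r_1+r_2=r$.

Some component of $F_i$ has an odd number of boundary curves, so $r_i$ is even. Cap off this component and apply the induction hypothesis. No component of $F_i$ is a disk, so we obtain
$$-\chi(F_i)\ge h_{K_i}(r_i)-1\ge\beta_{K_i}(\bar r_i)-1.$$
Put $s=\bar r_1+\bar r_2$. Boundary connect sum gives $\beta_K(s)\le\beta_{K_1}(\bar r_1)+\beta_{K_2}(\bar r_2)$. Hence
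$$2-\chi(\Sigma)\ge\beta_K(s)+d(q-1).$$

Now $|r-s|<2$. If $q=1$, then $r=s$. If $q\ge3$, then $\operatorname{dist}(s,r)\le1+(q-1)/2\le q-1$. In both cases,
$$2-\chi(\Sigma)\ge\beta_K(s)+\operatorname{dist}(s,r)\ge h_K(r).$$
This final contradiction proves the theorem. ∎

*Proof of Corollary 1.2.* For (1), use Lemma 2.3 and add handles. For (2), capping off gives one inequality, and the surfaces realizing $h_K(r)$ give the other. For (3), note that $h_K(r)\ge\beta_K(\bar r)$, with equality when $r=\bar r$. ∎

## 6 Computation

By Theorem 1.1,
$$g_K(r)=\beta_K(\bar r)+\operatorname{dist}(\bar r,r).$$
The first term comes from the states of $D$, and it increases by $1$ at each even integer beyond the checkerboard slopes. The second does not depend on $K$, and it is computed from a continued fraction as in [BW]. A finite table therefore determines the answer for all surgeries.

For the figure-eight knot, $\beta_K$ equals $2$ at $0,\pm4$ and equals $3$ at $\pm2$. The three surfaces with $\beta_1=2$ are those used in [Ba]. The two of slope $\pm4$ give equality in Theorem 1.3, since $\lambda(\pm4)=3$.

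For an example with no bigons, take the knot $9_{40}$, whose black Tait graph is the triangular prism. Choose the mirror image with $s_B=-12$. A state whose $j$ white smoothings form a subgraph of rank $\rho$ has $\beta_1=4+2\rho-j$. Minimizing $\rho$ for each $j$ gives:

| $s$ | −12 | −10 | −8 | −6 | −4 | −2 | 0 | 2 | 4 | 6 |
|---|---|---|---|---|---|---|---|---|---|---|
| $\beta_K(s)$ | 4 | 5 | 6 | 5 | 6 | 7 | 6 | 7 | 6 | 5 |

Thus the closed nonorientable surfaces in $K(-2)$ are exactly those with $7,9,11,\dots$ crosscaps, and those in $K(-34/3)$ have $5,7,9,\dots$ crosscaps. Here $t=9$ and $\chi(B)=-3$, so $B$ also gives equality in Theorem 1.3.
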